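\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On the Existence of Large and Small Quasi-Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quasi-kernel of a digraph is an independent set from which every vertex can be reached in at most two steps. P.~L.~Erd\H{o}s and Sz\'ekely conjectured in 1976 that every source-free digraph on $n$ vertices has a quasi-kernel with at most $n/2$ vertices. Its companion, Spiro's large quasi-kernel conjecture, asks for a quasi-kernel that reaches $n/2$ vertices in at most one step. For general digraphs, neither conjecture is known to hold with any nontrivial constant in place of $1/2$.

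We show that the vertices of every digraph can be covered by the closed out-neighborhoods of $O(n^{1/4}\sqrt{\log n})$ quasi-kernels. Hence (i) some quasi-kernel reaches $\Omega(n^{3/4}/\sqrt{\log n})$ vertices in at most one step, and (ii) every source-free digraph has a quasi-kernel of size $n-\Omega(n^{4/5}/\log^{2/5}n)$. These bounds fall short of the conjectures, which remain open. The proof resembles a plan used by Akrami, Chaudhury, Garg and Murhekar for data exchange economies: certify stability by acyclicity, and run a local search that never gives up the certificate.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{kernel} of a digraph is a set of vertices with no arc inside it and with an arc to every vertex outside it. Kernels express a basic form of stability: the chosen alternatives do not conflict with each other, and each rejected alternative is beaten by a chosen one. Unfortunately, even a directed triangle has no kernel. Chv\'atal and Lov\'asz \cite{CL74} showed that existence is restored if a rejected vertex may be reached in two steps. The resulting sets are called \emph{quasi-kernels}.

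Their proof takes a few lines, but it gives almost no control over the quasi-kernel that it produces. Fifty years after P.~L.~Erd\H{o}s and Sz\'ekely asked for a small one \cite{Erd10,Survey}, it is not known whether a source-free digraph must have a quasi-kernel that omits one percent of its vertices. In this paper we (1) bound the number of quasi-kernels needed to dominate all vertices of a digraph, and (2) derive new bounds for the Erd\H{o}s--Sz\'ekely problem and for its companion on large quasi-kernels.

\subsection{Problem Description}

\paragraph{Quasi-Kernels.} Digraphs $D=(V,E)$ are finite and loopless, and may contain two opposite arcs. We write $n=|V|$. For $X\subseteq V$, the set $N^+[X]$ consists of $X$ and all out-neighbors of vertices in $X$. We say that $X$ \emph{dominates} $Y$ if $Y\subseteq N^+[X]$. A set $Q$ is a \emph{quasi-kernel} if it is independent and $N^+[N^+[Q]]=V$. All logarithms have base $2$.

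\paragraph{The Two Conjectures.} Each conjecture asks for a quasi-kernel with one further property.
\begin{itemize}[leftmargin=*]
\item \emph{Small quasi-kernels} \cite{Erd10}: if every vertex has an in-neighbor, that is, if $D$ is \emph{source-free}, then some quasi-kernel $Q$ satisfies $|Q|\le n/2$.
\item \emph{Large quasi-kernels} \cite{Spi26a}: in every digraph, some quasi-kernel $Q$ satisfies $|N^+[Q]|\ge n/2$.
\end{itemize}

\paragraph{Main Question.} A quasi-kernel is easy to find, and so is an independent set that dominates half of the vertices. How much can be dominated by a set that is also a quasi-kernel?

The natural attempt is to select vertices of large out-degree and then repair the selection. The repair, however, can undo the selection. Given any vertex $v$, add a directed triangle $t_1t_2t_3$ and three vertices $u_1,u_2,u_3$, with arcs $t_i\to u_i\to v$. Every quasi-kernel contains exactly one $t_i$, say $t_1$. It must then contain $u_3$, and so it cannot contain $v$. Thus a few vertices of tiny out-degree can exclude a valuable one. More generally, the vertices that come last may be tailored to dominate exactly the ones selected before, and little else. Our proof measures how much of this tailoring a digraph on $n$ vertices can support.

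\paragraph{Comparison with Data Exchange Economies.} Akrami, Chaudhury, Garg and Murhekar \cite{ACGM24} also need two properties that are easy separately, namely core-stability and reciprocity of a data exchange. They certify stability by the acyclicity of an auxiliary graph, and work only with exchanges that carry this certificate. Their local search has two moves, both of which preserve acyclicity. Whenever the first move is blocked, the obstruction supplies the second, and a potential function measures the progress.

Our proof has a similar structure. Here the certificate is an acyclic set of vertices, as in \cite{CL74}. The moves and the potential are different from theirs, and we do not use their convex relaxation or their fixed point argument.

\subsection{Our Contributions}

Our main result is a covering theorem. Let
\[
g(n)=40\,n^{1/4}\sqrt{\log(n+1)}.
\]

\begin{theorem}\label{thm:large}
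Every digraph on $n\ge1$ vertices has quasi-kernels $Q_1,\dots,Q_k$ with $k\le g(n)$ and $N^+[Q_1]\cup\dots\cup N^+[Q_k]=V$. Consequently, for every $w\colon V\to\mathbb R_{\ge0}$ some quasi-kernel $Q$ satisfies $w(N^+[Q])\ge w(V)/g(n)$. In particular, some quasi-kernel satisfies
\[
|N^+[Q]|\ \ge\ \frac{n^{3/4}}{40\sqrt{\log(n+1)}}.
\]
\end{theorem}

We prove Theorem~\ref{thm:large} in Section~\ref{sec:large}. Its weighted form gives the following bound for the Erd\H{o}s--Sz\'ekely problem, which we prove in Section~\ref{sec:small}.

\begin{theorem}\label{thm:small}
Every source-free digraph on $n\ge1$ vertices has a quasi-kernel $Q$ with
\[
|Q|\ \le\ n-\frac{n^{4/5}}{20\,\log^{2/5}(n+1)}.
\]
\end{theorem}

To our knowledge, $3/4$ and $4/5$ are the largest exponents obtained for general digraphs. We have not optimized the constants.

The exponent $3/4$ arises as follows; this outline ignores constants and logarithms. Suppose that no quasi-kernel dominates more than $f$ vertices, and let $L=n/f$. Every acyclic set is dominated by some quasi-kernel. We grow an acyclic set and keep track of all quasi-kernels that still dominate it. We can afford $L$ steps, each of which adds part of a quasi-kernel, before the vertices run out. After a preprocessing step, only $2^{f/L}$ candidates need to be tracked. In each step, we add a set that dominates $L$ random vertices. This eliminates all but a $2^{-L}$ fraction of the candidates, except for those that dominate $L^2$ vertices in a fresh part of the digraph, which we call a \emph{container}. Some candidate survives all $L$ steps. So either $f/L\ge L^2$, or the survivor dominates $L^2$ vertices in each of $L$ disjoint containers. Both cases give $f\ge L^3$, that is, $f\ge n^{3/4}$.

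\subsection{Related Work}

\paragraph{General Digraphs.} Spiro \cite{Spi26a} showed that the small quasi-kernel conjecture implies the large one, and found a quasi-kernel with $|N^+[Q]|\ge n^{1/3}$. The closest work to ours is a preprint of Rutschmann \cite{Rut26}. It proves polynomial bounds for both conjectures, including the first bound of the form $|Q|\le n-\Omega(n^{\beta})$ with $\beta>1/2$. We have seen only excerpts of that preprint, which do not include its exact exponents, and our claim of priority above is subject to this reservation.

\paragraph{Reductions Between the Conjectures.} Ai, Liu and Peng \cite{ALP24} showed that the large quasi-kernel conjecture yields quasi-kernels of size at most $2n/3$ in source-free digraphs. Rutschmann \cite{Rut26} gave a reduction for sublinear bounds. A weighted transfer theorem appears in \cite{AGLM26}, and the equivalence of the conjectures is the subject of \cite{Spi26b}. Section~\ref{sec:small} follows the argument of \cite{ALP24}, and we claim no novelty for the reduction itself.

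\paragraph{Special Classes.} The small quasi-kernel conjecture holds for orientations of $4$-colorable graphs \cite{KLS22} and for split digraphs \cite{NSS24}. See \cite{Clo26} for greedy constructions and \cite{Survey} for a survey.

\paragraph{Halving and Containers.} Two of our tools come from other areas. Tracking a weighted family of consistent candidates is the idea behind the halving and weighted majority algorithms \cite{Lit88,LW94}. Trapping an independent set in a larger set determined by a few of its vertices is the idea behind the container method \cite{KW82}. We prove everything that we use.

\section{Preliminaries}\label{sec:prelim}

A set $A\subseteq V$ is \emph{acyclic} if $D[A]$ has no directed cycle; two opposite arcs count as a cycle. Independent sets are acyclic. The \emph{residual} of $A$ is $T(A)=V\setminus N^+[A]$. The two lemmas below are the Chv\'atal--Lov\'asz argument \cite{CL74} in the form that we need.

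\subsection{Acyclic certificates}

\begin{observation}\label{obs:acyclic}
Let $A$ be acyclic.
\begin{enumerate}[label=(\roman*)]
\item If $X\subseteq T(A)$ is acyclic, then $A\cup X$ is acyclic.
\item Some independent subset of $A$ dominates $A$.
\end{enumerate}
\end{observation}
\begin{proof}
For (i), no arc goes from $A$ to $X$, so a cycle in $A\cup X$ would lie inside $A$ or inside $X$. For (ii), if $A$ is nonempty, take a vertex $v\in A$ with no in-neighbor in $A$. Add it to the set obtained by induction for $A\setminus N^+[\{v\}]$.
\end{proof}

\begin{lemma}\label{lem:certificate}
For every acyclic set $A$, some quasi-kernel $Q\subseteq A\cup T(A)$ dominates $A$.
\end{lemma}
\begin{proof}
Starting from $A$, repeatedly add one vertex of the current residual until the residual is empty. The final set $A'$ is acyclic, dominates $V$, and satisfies $A\subseteq A'\subseteq A\cup T(A)$. An independent subset $Q$ of $A'$ that dominates $A'$ has the required properties.
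\end{proof}

In particular, every nonempty digraph has a nonempty quasi-kernel.

\subsection{Extending quasi-kernels of a residual}

\begin{lemma}\label{lem:extend}
Let $A$ be acyclic. Every quasi-kernel of $D[T(A)]$ is contained in a quasi-kernel of $D$.
\end{lemma}
\begin{proof}
Let $P$ be a quasi-kernel of $D[T(A)]$, and let $K$ be an independent subset of $A\setminus N^+[P]$ that dominates $A\setminus N^+[P]$. No arc goes from $P$ to $K$, and none goes from $A$ to $T(A)$. Hence $P\cup K$ is independent. It dominates $A$, so it reaches $N^+[A]$ within two steps. The remaining vertices form $T(A)$ and are reached within two steps from $P$.
\end{proof}

\section{Existence of Large Quasi-Kernels}\label{sec:large}

We first consider only the vertices that belong to at least one quasi-kernel. Each of them has bounded out-degree if all quasi-kernels dominate little, and this will allow us to sample long acyclic sequences.

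\begin{proposition}\label{prop:main}
Let $D$ be a nonempty digraph, let $R$ be the union of all its quasi-kernels, and let $r=|R|$. Some quasi-kernel of $D$ dominates at least $r^{3/4}\big/\big(10\sqrt{\log(r+1)}\big)$ vertices of $R$.
\end{proposition}

Sections~\ref{sec:blocks}--\ref{sec:convergence} prove Proposition~\ref{prop:main}, and Section~\ref{sec:cover} deduces Theorem~\ref{thm:large}. For $X\subseteq R$, write
\[
\Gamma(X)=R\cap N^+[X],\qquad \rho(X)=R\setminus N^+[X],
\]
and abbreviate $\Gamma(\{x\})$ to $\Gamma(x)$. Let $f\ge1$ be the maximum of $|\Gamma(Q)|$ over all quasi-kernels $Q$, and put
\[
L=r/f,\qquad \ell=\log(r+1)\ge1 .
\]
Suppose, for a contradiction, that $f<r^{3/4}/(10\sqrt\ell)$. Then $r^{3/4}>10$, so $r>16$ and $\ell>4$. It follows that
\begin{equation}\label{eq:assume}
L>10\,r^{1/4}\sqrt\ell>40,\qquad L^3=r^3/f^3>10^4\,\ell^2f .
\end{equation}
We use four parameters:
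\begin{equation}\label{eq:params}
q=\frac{4f}{L},\qquad s=\Big\lfloor\frac L4\Big\rfloor,\qquad d=\frac{\ell f}{s},\qquad h=\frac{r}{32\,d}.
\end{equation}
Since $L>40$, we have $s-1\ge L/5$, and hence $d\le5\ell f/L$. We will also use that, for every real $k\ge0$, the set $R$ has at most $(r+1)^k=2^{k\ell}$ subsets of size at most $k$.

\subsection{Defining blocks to capture quasi-kernels}\label{sec:blocks}

\begin{definition}
A \emph{block} is a subset of a quasi-kernel of $D$.
\end{definition}

Every block $B$ is an independent subset of $R$ with $|\Gamma(B)|\le f$. Subsets of blocks are blocks, and $\{x\}$ is a block for every $x\in R$.

\begin{lemma}\label{lem:block}
Let $A\subseteq R$ and $X\subseteq\rho(A)$ be acyclic. There is a block $B$ with
\[
X\subseteq\Gamma(B)\qquad\text{and}\qquad B\subseteq X\cup\rho(A\cup X)\subseteq\rho(A).
\]
In particular, every acyclic subset of $R$ has at most $f$ vertices.
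\end{lemma}
\begin{proof}
The set $A\cup X$ is acyclic. By Lemma~\ref{lem:certificate}, it is dominated by a quasi-kernel $Q\subseteq A\cup X\cup T(A\cup X)$. Let $B=Q\setminus A$. Since $Q\subseteq R$, we have $B\subseteq X\cup\rho(A\cup X)$. No vertex of $X$ lies in $N^+[A]$, so $B$ dominates $X$. The last claim is the case $A=\emptyset$.
\end{proof}

Our first step removes all blocks with many vertices, so that few blocks remain.

\begin{lemma}\label{lem:preprocess}
There is an acyclic set $A_0\subseteq R$ such that $|\rho(A_0)|\ge3r/4$ and every block contained in $\rho(A_0)$ has at most $q$ vertices.
\end{lemma}
\begin{proof}
Start with the empty set. While $\rho(A_0)$ contains a block with more than $q$ vertices, add that block to $A_0$. The added blocks are disjoint, and $A_0$ stays acyclic by Observation~\ref{obs:acyclic}. Lemma~\ref{lem:block} gives $|A_0|\le f$, so at most $f/q=L/4$ blocks are added. Each removes at most $f$ vertices from $\rho(A_0)$, and $fL/4=r/4$.
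\end{proof}

We fix such a set $A_0$ for the rest of the proof.

\subsection{Defining the potential $\Phi$ to capture domination}

A \emph{state} consists of an acyclic set $A$ with $A_0\subseteq A\subseteq A_0\cup\rho(A_0)$, and a list $C_1,\dots,C_j$ of pairwise disjoint subsets of $R$, called \emph{containers}. To \emph{add} a block $X\subseteq\rho(A)$ is to replace $A$ by $A\cup X$. By Observation~\ref{obs:acyclic}, the result is again a state.

\begin{definition}
A \emph{witness} of a state is a block $B$ such that
\[
A\setminus A_0\subseteq\Gamma(B)\qquad\text{and}\qquad B\subseteq(A\setminus A_0)\cup\rho(A).
\]
It is \emph{heavy} on a set $C$ if $|\Gamma(B)\cap C|>h$. If it is heavy on exactly $k$ of the containers, its \emph{weight} is $2^{-sk}$. The \emph{potential} $\Phi$ of the state is the total weight of its witnesses.
\end{definition}

\begin{lemma}\label{lem:potential}
\begin{enumerate}[label=(\roman*)]
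\item Every state satisfies $2^{-sf/h}\le\Phi\le2^{q\ell}$.
\item After a block $X$ is added, every witness of the new state dominates $X$ and is a witness of the old state. In particular, adding a block does not increase $\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:block}, applied to the acyclic sets $A_0$ and $A\setminus A_0$, shows that a witness $B$ exists. The containers are disjoint and $|\Gamma(B)|\le f$, so $B$ is heavy on at most $f/h$ of them. This gives the lower bound in (i). Every witness is contained in $\rho(A_0)$ and so has at most $q$ vertices. Hence there are at most $2^{q\ell}$ witnesses, each of weight at most $1$.

For (ii), adding $X$ enlarges $A\setminus A_0$ by $X$, and it can only shrink the set $(A\setminus A_0)\cup\rho(A)$.
\end{proof}

By Lemma~\ref{lem:potential}(i), the values of $\log\Phi$ lie in an interval of length
\begin{equation}\label{eq:Lambda}
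\Lambda:=q\ell+\frac{sf}{h}=\frac{4\ell f}{L}+\frac{32\,\ell f}{L}=\frac{36\,\ell f}{L}.
\end{equation}

\subsection{Local search}

The search alternates between opening a new container and clearing it, that is, removing all its vertices from $\rho(A)$.

\paragraph{Opening a container.} The next lemma reduces the potential by a large factor with a single block.

\begin{lemma}\label{lem:open}
Consider a state in which $|\rho(A)|\ge r/2$ and all containers are disjoint from $\rho(A)$. There are a block $P\subseteq\rho(A)$ and a set $C\subseteq\rho(A)$ such that
\begin{enumerate}[label=(\roman*)]
\item $|\Gamma(x)\setminus\Gamma(P)|\le d$ for every $x\in C$, and
\item adding $P$ and appending $C$ to the list of containers multiplies $\Phi$ by at most $2^{1-s}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct $P$ and $C$ from a random acyclic set.

\emph{Sampling.} For $i=1,\dots,s$, choose $x_i$ uniformly from $\rho(A\cup\{x_1,\dots,x_{i-1}\})$. Since singletons are blocks, this set has at least $r/2-sf\ge r/4$ elements. The set $I=\{x_1,\dots,x_s\}$ is acyclic by Observation~\ref{obs:acyclic}. Conditional on the earlier choices, $x_i$ lies in a fixed set $Y$ with probability at most $4|Y|/r$. Therefore
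\begin{equation}\label{eq:spread}
\Pr[I\subseteq Y]\le4^{-s}\qquad\text{for every fixed $Y\subseteq R$ with $|Y|\le r/16$.}
\end{equation}
For each outcome $I$, use Lemma~\ref{lem:block} to fix a block $P\subseteq\rho(A)$ with $I\subseteq\Gamma(P)$. The set $I$ itself will not be added to $A$.

\emph{The container.} For any block $Z$, define
\[
C(Z)=\{x\in\rho(A):\ |\Gamma(x)\setminus\Gamma(Z)|\le d\}.
\]
Start with $Z=\emptyset$, and while some vertex of $P$ lies outside $C(Z)$, insert one such vertex into $Z$. Each insertion increases $|\Gamma(Z)|$ by more than $d$, and $|\Gamma(Z)|\le f$ because $Z\subseteq P$. We end with a block $Z$ satisfying
\[
Z\subseteq P\subseteq C(Z),\qquad |Z|\le f/d=s/\ell .
\]
Let $C=C(Z)$. Property (i) holds for every outcome, since $\Gamma(Z)\subseteq\Gamma(P)$. Also, $C$ is disjoint from the earlier containers, since $C\subseteq\rho(A)$.

\emph{The effect on one witness.} Fix a witness $B$ of the current state. Let $\mathcal E_B$ be the event that $P\subseteq\Gamma(B)$ and $B$ is not heavy on $C$. We claim that
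\begin{equation}\label{eq:event}
\Pr[\mathcal E_B]\le2^{-s}.
\end{equation}
Let $\mathcal Z$ be the family of all blocks $Z'$ such that $|Z'|\le s/\ell$ and $B$ is not heavy on $C(Z')$. This family does not depend on $I$, and $|\mathcal Z|\le2^s$. For $Z'\in\mathcal Z$, put
\[
Y(Z')=\Gamma(Z')\ \cup\ \Gamma\big(\Gamma(B)\cap C(Z')\big).
\]
The set $\Gamma(B)\cap C(Z')$ has at most $h$ vertices, and each of them dominates at most $d$ vertices of $R$ outside $\Gamma(Z')$. Hence
\[
|Y(Z')|\le f+hd\le r/40+r/32\le r/16 .
\]
If $\mathcal E_B$ occurs, then $Z\in\mathcal Z$ and $P\subseteq\Gamma(B)\cap C(Z)$, so $I\subseteq\Gamma(P)\subseteq Y(Z)$. By \eqref{eq:spread} and a union bound over $\mathcal Z$, this has probability at most $2^s\cdot4^{-s}$, which proves \eqref{eq:event}.

\emph{The effect on the potential.} By Lemma~\ref{lem:potential}(ii), every witness of the new state is a witness $B$ of the old state with $P\subseteq\Gamma(B)$. For such a $B$, either $\mathcal E_B$ occurs and its weight is unchanged, or it is heavy on $C$ and its weight is multiplied by $2^{-s}$. By \eqref{eq:event}, the expected contribution of each old witness to the new potential is at most $2\cdot2^{-s}$ times its old weight. Summing over the old witnesses shows that some outcome satisfies (ii).
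\end{proof}

\paragraph{Clearing a container.} Containers must be disjoint, so we clear each one before opening the next. By Lemma~\ref{lem:open}(i), its vertices are cheap to add one at a time, but there may be many of them. We therefore add a single vertex only if doing so halves the potential. When this move is blocked, the witnesses that block it supply another move.

\begin{lemma}\label{lem:clear}
Consider a state and a nonempty set $C'\subseteq\rho(A)$. At least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item Adding some vertex $x\in C'$ multiplies $\Phi$ by at most $1/2$.
\item Some block contained in $\rho(A)$ dominates more than half of $C'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that for some $x\in C'$, the witnesses dominating $x$ have total weight at most $\Phi/2$. Then (a) follows from Lemma~\ref{lem:potential}(ii). Otherwise, every vertex of $C'$ is dominated by witnesses of total weight more than $\Phi/2$. By averaging, some witness $B$ dominates more than half of $C'$. The vertices of $B$ outside $\rho(A)$ belong to $A$, and they dominate no vertex of $\rho(A)$. Thus the block $B\cap\rho(A)$ satisfies (b).
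\end{proof}

\begin{algorithm}[t]
\caption{Local search over acyclic certificates}\label{alg:search}
\begin{algorithmic}[1]
\State $A\gets A_0$, with an empty list of containers
\While{$|\rho(A)|\ge r/2$}\Comment{one round}
  \State Choose $P$ and $C$ by Lemma~\ref{lem:open}; add $P$ and append $C$
  \While{$C':=C\cap\rho(A)$ is nonempty}
    \If{Lemma~\ref{lem:clear}(a) holds for $C'$}
      \State Add the vertex that it provides\Comment{vertex move}
    \Else
      \State Add the block provided by Lemma~\ref{lem:clear}(b)\Comment{block move}
    \EndIf
  \EndWhile
\EndWhile
\end{algorithmic}
\end{algorithm}

\subsection{Convergence}\label{sec:convergence}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Run Algorithm~\ref{alg:search}. Every vertex move or block move removes a vertex of $C'$ from $\rho(A)$, so each round ends. At the end of a round, all containers are disjoint from $\rho(A)$, as Lemma~\ref{lem:open} requires for the next round.

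The potential never increases. Opening a container decreases $\log\Phi$ by at least $s-1\ge L/5$, and a vertex move decreases it by at least $1$. By \eqref{eq:Lambda}, the entire run has at most $5\Lambda/L$ rounds and at most $\Lambda$ vertex moves. In particular, the algorithm terminates, and at that point $|\rho(A)|<r/2$.

We now count the vertices removed from $\rho(A)$.
\begin{itemize}[leftmargin=*]
\item Opening a container removes at most $f$ vertices.
\item A block move removes at most $f$ vertices. It leaves at most $(|C'|-1)/2$ vertices of $C'$, so it divides $|C'|+1$ by at least two. Hence a round has at most $\log(r+1)=\ell$ block moves.
\item A vertex move removes at most $d\le5\ell f/L$ vertices. This follows from Lemma~\ref{lem:open}(i), because $\Gamma(P)$ was removed when the container was opened.
\end{itemize}
The total number of removed vertices is therefore at most
\[
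\frac{5\Lambda}{L}\,(1+\ell)f+\Lambda\cdot\frac{5\ell f}{L}
\ \le\ \frac{15\,\Lambda\,\ell f}{L}
\ =\ \frac{540\,\ell^2f^2}{L^2}
\ <\ \frac{540}{10^4}\,fL\ <\ \frac r4,
\]
where we used \eqref{eq:assume} and $fL=r$. Since $|\rho(A_0)|\ge3r/4$, the algorithm terminates with $|\rho(A)|>r/2$. This is a contradiction.
\end{proof}

\subsection{Covering all vertices}\label{sec:cover}

It remains to account for vertices that belong to no quasi-kernel. The key fact is that passing to a residual can only shrink the union of the quasi-kernels, and that this union is empty only when the residual is empty.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $T_1=V$. Given $T_j$, let $R_j$ be the union of all quasi-kernels of $D[T_j]$, and let $r_j=|R_j|$. Then $r_j=0$ if and only if $T_j=\emptyset$. While $T_j\ne\emptyset$, apply Proposition~\ref{prop:main} to $D[T_j]$ to obtain a quasi-kernel $P_j$ of $D[T_j]$, and set $T_{j+1}=T_j\setminus N^+[P_j]$.

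Lemma~\ref{lem:extend}, applied in $D[T_j]$ to the independent set $P_j$, shows that $R_{j+1}\subseteq R_j\setminus N^+[P_j]$. Hence
\[
r_j-r_{j+1}\ \ge\ \frac{r_j^{3/4}}{10\sqrt{\log(n+1)}} .
\]
By concavity of $x\mapsto x^{1/4}$,
\[
r_j^{1/4}-r_{j+1}^{1/4}\ \ge\ \frac{r_j-r_{j+1}}{4\,r_j^{3/4}}\ \ge\ \frac{1}{40\sqrt{\log(n+1)}} .
\]
As $r_1\le n$, the process reaches $T_{k+1}=\emptyset$ for some $k\le g(n)$. The sets $N^+[P_1],\dots,N^+[P_k]$ then cover $V$.

By Observation~\ref{obs:acyclic}, the set $P_1\cup\dots\cup P_{j-1}$ is acyclic, and its residual in $D$ is $T_j$. Lemma~\ref{lem:extend} therefore extends each $P_j$ to a quasi-kernel $Q_j$ of $D$. The sets $N^+[Q_j]$ cover $V$, so for any nonnegative weights one of them has weight at least $w(V)/k$.
\end{proof}

\section{Existence of Small Quasi-Kernels}\label{sec:small}

If a minimum quasi-kernel contains almost all vertices, then the few remaining vertices dominate it. Following \cite{ALP24}, we apply the weighted bound to those few vertices.

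\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $Q$ be a quasi-kernel of minimum size, and let $t=n-|Q|$. Since $D$ is source-free, $t\ge1$. We show that
\begin{equation}\label{eq:small}
n\le t\,\big(g(t)+2\big).
\end{equation}
Partition $V\setminus Q$ into $S=N^+[Q]\setminus Q$ and $M=V\setminus N^+[Q]$. Every vertex of $M$ has an in-neighbor in $S$. Choose one in-neighbor in $Q$ for each vertex of $S$, and let $Q'$ be the set of chosen vertices. Then $Q'$ dominates $S$ and $|Q'|\le t$. The set $Q''=Q\setminus Q'$ has at least $n-2t$ vertices. If $Q''=\emptyset$, then \eqref{eq:small} holds, so assume otherwise.

No vertex $x\in Q''$ has an in-neighbor in $S$. Indeed, $Q'$ would then reach $S$, $M$ and $x$ within two steps, and $Q\setminus\{x\}$ would be a smaller quasi-kernel. Since $Q$ is independent and $D$ is source-free, every $x\in Q''$ has an in-neighbor $\pi(x)\in M$.

Apply Theorem~\ref{thm:large} to $D[M]$ with the weights $w(v)=|\pi^{-1}(v)|$. As $|M|\le t$, we obtain a quasi-kernel $P$ of $D[M]$ for which the set
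\[
X=\{x\in Q'':\ \pi(x)\in N^+[P]\}
\]
has at least $|Q''|/g(t)$ vertices. Define
\[
Q^*=P\cup\big(Q\setminus(X\cup N^+[P])\big).
\]
No arc goes from $Q$ to $M$, and we have removed the out-neighbors of $P$ from $Q$. Hence $Q^*$ is independent. The set $P$ reaches $M$ and $X$ within two steps. Moreover, $Q^*$ dominates $Q\setminus X$, which contains $Q'$, so $Q^*$ reaches $S$ within two steps. Thus $Q^*$ is a quasi-kernel.

Since $Q^*$ is disjoint from $X$, the minimality of $Q$ gives $t\ge|X|\ge(n-2t)/g(t)$, which is \eqref{eq:small}. It follows that $n\le42\,t^{5/4}\sqrt{\log(n+1)}$. Finally, $42^{4/5}<20$, so $t\ge n^{4/5}\big/\big(20\log^{2/5}(n+1)\big)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that a local search over acyclic certificates gives exponent $3/4$ for large quasi-kernels and $4/5$ for small ones. We have not proved a linear bound for either conjecture. We close with three directions.

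\paragraph{The Covering Number.} If the large quasi-kernel conjecture holds, then applying it to successive residuals and using Lemma~\ref{lem:extend} covers every digraph with at most $\log n+1$ quasi-kernels. Theorem~\ref{thm:large} uses about $n^{1/4}$. The proof of Theorem~\ref{thm:small} needs only the weighted bound, so a covering bound of $O(n^{\gamma})$ would give quasi-kernels of size $n-\Omega(n^{1/(1+\gamma)})$. A bound of $n^{o(1)}$ is a natural next target.

\paragraph{Beyond Acyclic Certificates.} The local search learns about quasi-kernels only through Lemma~\ref{lem:block}, which says that acyclic sets are dominated by blocks. It does not use that a chosen vertex takes care of its entire second out-neighborhood. That property is what makes a vertex of maximum out-degree a quasi-kernel of a tournament. Can it be built into the potential?

\paragraph{Efficient Computation.} Algorithm~\ref{alg:search} is a device for the proof and is not efficient. Even deciding whether a given vertex lies in $R$ is NP-complete \cite{Cro15}. We do not know whether the bounds of Theorems~\ref{thm:large} and~\ref{thm:small} can be attained in polynomial time.

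\end{document}
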